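\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[An explicit bound for simultaneous torsion]%
      {An explicit uniform bound for simultaneous torsion in the Legendre family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For distinct $\alpha, \beta \in \C \setminus \{0,1\}$, let $T(\alpha,\beta)$ be the
  set of parameters~$\lambda$ for which both numbers are $x$-coordinates of torsion
  points on the elliptic curve $y^2 = x(x-1)(x-\lambda)$. This set is finite by a theorem
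  of Masser and Zannier. Stoll bounded its size explicitly when $\alpha$ and~$\beta$
  are algebraic and $2$-adically far apart, and also when one of them is transcendental.
  We remove these hypotheses and prove that $\#T(\alpha,\beta) < 200$ for every pair.
  For algebraic pairs, the same bound holds for the number of parameters at which
  the canonical heights of the two points add up to at most~$1/4000$.

  As a complement, we show that $\#T(\alpha,\beta) \le 1$ for algebraic pairs
  of sufficiently large height, as conjectured by Stoll.
\end{abstract}

\maketitle


\section{Introduction}

For $\lambda \in \C \setminus \{0,1\}$, consider the elliptic curve
\[ E_\lambda \colon y^2 = x(x-1)(x-\lambda) \,, \]
and write $P_\alpha(\lambda)$ for one of its points with $x = \alpha$. Given distinct
$\alpha, \beta \in \C \setminus \{0,1\}$, we study the set
\[ T(\alpha,\beta) = \{\lambda \in \C \setminus \{0,1\} :
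     \text{$P_\alpha(\lambda)$ and $P_\beta(\lambda)$ have finite order}\} \,. \]
Its finiteness is due to Masser and Zannier~\cite{MZ10,MZ12}. DeMarco, Wang and
Ye~\cite{DWY} extended this to points of small height, and Binyamini~\cite{Bin} gave
an effective version, with bounds depending on the arithmetic complexity of the data.
A uniform bound with an unspecified constant can be deduced from the relative
Manin--Mumford theorem of K\"uhne~\cite{Kuh} and of Gao and Habegger~\cite{GH}.

Small numerical bounds were obtained by Stoll~\cite{Sto} in two situations. When $\alpha$
and~$\beta$ are algebraic and not too close $2$-adically, he confines $T(\alpha,\beta)$
to a list of eight candidates; see also Mavraki~\cite{Mav}. When they are not both
algebraic, he proves that $\#T(\alpha,\beta) \le 1$. The largest sets in his computations
fall under neither case. For instance, $T(i,-i)$ has at least five elements.

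In this paper we prove, with no condition on the pair, that
\[ \#T(\alpha,\beta) < 200 \,; \]
see Theorem~\ref{T:main}, which also covers points of small height. As far as we know,
this is the first numerical bound valid for all pairs. It gives an explicit finite list
of candidates for every algebraic pair (Corollary~\ref{C:list}). We also deduce from
\cite{DGH} and~\cite{GH} that Stoll's bound $\#T(\alpha,\beta) \le 1$ holds for all
algebraic pairs of large height (Theorem~\ref{T:large}). Stoll conjectures that the
maximum of $\#T(\alpha,\beta)$ is~$5$; we do not reach this value.

Our framework is that of adelic energy estimates, due to Favre and
Rivera-Letelier~\cite{FRL} and applied to unlikely intersections by Fili~\cite{Fil}
and by DeMarco, Krieger and Ye~\cite{DKY}. The measures involved are those
of~\cite{DWY}; see also \cite{DM,CDMZ}. The difficulty is to find a good lower bound
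for their energy at the infinite places. Our main step is to express this energy as
the Dirichlet integral of the difference of the local heights of $P_\alpha - P_\beta$
and $P_\alpha + P_\beta$. That difference can be computed very precisely near
$\lambda = 0, 1, \infty$.

Section~\ref{S:local} sets up the basic inequality. Its terms are estimated at the
finite places in Section~\ref{S:fin}, and at the infinite places in Sections
\ref{S:energy} and~\ref{S:smooth}. The estimates are added up in Section~\ref{S:main}.
The last section deals with pairs of large height.


\section{Local heights in the Legendre family} \label{S:local}

Let $\C_v$ be the completed algebraic closure of a completion of~$\Q$, with its usual
absolute value. We fix distinct $\alpha, \beta \in \C_v \setminus \{0,1\}$ and write
$P = P_\alpha(\lambda)$, $Q = P_\beta(\lambda)$ and
$\Delta = \Delta(\lambda) = 16 \lambda^2 (1-\lambda)^2$. We call $0, 1, \infty$ the
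\emph{cusps}. For a cusp~$c$, let $T_c \in E_\lambda[2]$ be the point with $x = c$.

Let $N$ be the N\'eron local height, normalized as in~\cite[Chapter~VI]{Sil}. It is
invariant under isomorphisms, equals $\frac12 \log^+|x|$ on a model with good reduction,
and satisfies
\[ N(P+Q) + N(P-Q) = 2N(P) + 2N(Q) - \log|x(P) - x(Q)| + \tfrac16 \log|\Delta| \,. \]
Applying this law to $(P, T_0)$ and to $(P + T_0, T_0)$, we find
$N(P+T_0) = N(P) + \frac14 \log|\lambda/\alpha^2|$. There is a similar formula for~$T_1$.
We put
\[ J = \frac{(\alpha-\beta)^3}{4\alpha\beta(1-\alpha)(1-\beta)} \,, \quad
   p_\infty = \tfrac12 \log|\alpha\beta(1-\alpha)(1-\beta)| \,, \quad
   [\lambda,\lambda'] = \frac{|\lambda-\lambda'|}{|\Delta(\lambda)\Delta(\lambda')|^{1/6}} \]
and define three functions of~$\lambda$:
\begin{align}
  G_\alpha &= 4N(P) + \tfrac13 \log|\Delta| \,, \notag \\
  \Lambda &= N(P+Q) + N(P-Q)
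      = \tfrac12 (G_\alpha + G_\beta) - \log|\alpha-\beta| - \tfrac16 \log|\Delta| \,,
      \label{E:Lambda} \\
  H &= \tfrac23 \sum_c \bigl(N(P+T_c) + N(Q+T_c)\bigr)
      = 2N(P) + 2N(Q) + \tfrac13 \log|\lambda(1-\lambda)| - \tfrac23 p_\infty \,.
      \label{E:H}
\end{align}

The group~$S_3$ of M\"obius maps permuting the cusps acts diagonally on
$(\alpha,\beta,\lambda)$. On the curves it acts by group isomorphisms composed with
translations by $2$-torsion points. So $\Lambda$ and~$H$ are invariant. The same is true
of $|J|$ and $[\lambda,\lambda']$, whereas
\begin{equation} \label{E:sym}
  G_{1-\alpha}(1-\lambda) = G_\alpha(\lambda) \qquad\text{and}\qquad
  G_{1/\alpha}(1/\lambda) = G_\alpha(\lambda) - \log|\alpha^2\lambda| \,.
\end{equation}
A quantity attached to the cusp~$\infty$ is defined for the other cusps by moving them
to~$\infty$. Thus $p_0 = p_\infty - \frac32\log|\alpha\beta|$ and
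$p_1 = p_\infty - \frac32\log|(1-\alpha)(1-\beta)|$. We have $p_0 + p_1 + p_\infty = 0$,
and we set $p = \max_c p_c \ge 0$.

For $0 < |q| < 1$, the Jacobi--Tate uniformization
$\C_v^\times/q^{2\Z} \cong E_{\lambda(q)}(\C_v)$ is given by
\begin{gather}
  \lambda(q) = 16 q \prod \Bigl(\frac{1+q^{2k}}{1+q^{2k-1}}\Bigr)^8 , \qquad
  1 - \lambda(q) = \prod \Bigl(\frac{1-q^{2k-1}}{1+q^{2k-1}}\Bigr)^8 , \label{E:lambda} \\
  x = \frac{-4u}{(1-u)^2} \prod
      \Bigl(\frac{(1-q^{2k-1}u)(1-q^{2k-1}/u)(1+q^{2k})^2}
                 {(1-q^{2k}u)(1-q^{2k}/u)(1+q^{2k-1})^2}\Bigr)^2 , \label{E:x}
\end{gather}
where all products are over $k \ge 1$. Write $L = -\log|q|$, $\ell = -\log|u|$ and
\[ \Theta(u) = (1-u) \prod (1-q^{2k}u)(1-q^{2k}/u) \,. \]
Then~\cite[\S\S VI.3--4]{Sil}
\begin{equation} \label{E:N}
  N = \frac{(L-\ell)^2}{4L} - \frac{L}{12} - \log|\Theta(u)| \,.
\end{equation}
Combining these formulas gives
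\begin{equation} \label{E:G}
  G_x(\lambda(q)) = 2\log|x| + \frac{\ell^2}{L}
     - 4 \log \Bigl|\prod (1-q^{2k-1}u)(1-q^{2k-1}/u)(1+q^k)^2\Bigr| \,.
\end{equation}
Letting $q \to 0$ and using~\eqref{E:sym}, we see that $G_\alpha$ extends continuously
to~$\C_v$, with
\begin{equation} \label{E:cusps}
  G_\alpha(0) = 2\log|\alpha| \,, \quad G_\alpha(1) = 2\log|1-\alpha| \,, \quad
  G_\alpha(\lambda) = \log|\lambda| + o(1) \text{ as $\lambda \to \infty$.}
\end{equation}

We will check at the start of each of the next two sections that
$G_\alpha(\lambda) = \int \log|\lambda-\lambda'| \,d\mu_\alpha(\lambda')$ for a probability
measure~$\mu_\alpha$. At a finite place this measure lives on the Berkovich
line~\cite{BR}. We then identify closed discs with points of that line, and evaluate
functions at a disc by taking their generic value. By~\eqref{E:sym}, the construction
of~$\mu_\alpha$ is $S_3$-equivariant. We define
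\[ \mu = \tfrac12 (\mu_\alpha + \mu_\beta) \,, \qquad D = \int \Lambda \,d\mu \,, \qquad
   (\sigma,\sigma') = -\iint \log[\lambda,\lambda'] \,d\sigma(\lambda)\,d\sigma'(\lambda') \,. \]
We call the $S_3$-invariant number~$D$ the \emph{energy} of the pair $(\alpha,\beta)$.

\begin{lemma} \label{L:basic}
  Let $\sigma$ be a probability measure with continuous potential whose support
  avoids the cusps. Then
  \[ D \le \tfrac13 \log|J| + 2 \int \Lambda \,d\sigma + (\sigma,\sigma) \,. \]
\end{lemma}

\begin{proof}
  By~\eqref{E:cusps},
  $\int \frac16 \log|\Delta| \,d\mu = \frac13 \log|4\alpha\beta(1-\alpha)(1-\beta)|$.
  With~\eqref{E:Lambda} this gives
  \[ \int \log[\lambda,\lambda'] \,d\mu(\lambda') = \Lambda(\lambda) + \tfrac13 \log|J| \,. \]
  The claim is therefore equivalent to $(\sigma-\mu, \sigma-\mu) \ge 0$. On measures of
  total mass zero our pairing is the usual logarithmic energy, which is
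  nonnegative~\cite{FRL}.
\end{proof}


\section{Behavior at the finite places} \label{S:fin}

In this section $v$ is non-archimedean. We put
\[ d_\alpha = \log\max\Bigl\{1, \Bigl|\frac4\alpha\Bigr|, \Bigl|\frac4{1-\alpha}\Bigr|,
                              |4\alpha|\Bigr\} \,, \qquad
   L(\lambda) = \log\max\Bigl\{1, \Bigl|\frac{16}\lambda\Bigr|,
                   \Bigl|\frac{16}{1-\lambda}\Bigr|, |16\lambda|\Bigr\} \,. \]
Both are $S_3$-invariant. The curve $E_\lambda$ has good reduction over~$\C_v$ exactly
when $L(\lambda) = 0$. In that case $|\Delta|^{1/3} \le |\lambda|$, with equality if
$|\lambda| = |16|$. The hypothesis of the next lemma can always be arranged by
applying an element of~$S_3$.

\begin{lemma} \label{L:Gfin}
  Assume that $|\alpha| \le 1 = |1-\alpha|$.
  \begin{enumerate}
    \item If $|\alpha| \le |4|$, then $G_\alpha(\lambda) = \log|\lambda|$ for
          $|\lambda| \ge |4\alpha|$, and
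          $G_\alpha(\lambda) = 2\log|\alpha| + d_\alpha^2/L(\lambda)$ otherwise.
    \item If $|\alpha| > |4|$, then
          $G_\alpha(\lambda) = \log\max\{|\lambda-a|, |2\alpha|^{4/3}\}$ for some~$a$
          with $|a| = |\alpha|^2$ and $|1-a| = 1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The third division polynomial at $x = \alpha$ is $\psi_3 = -(\lambda-a)(\lambda-a')$, where
  \[ a, a' = 3\alpha^2 - 2\alpha^3 \pm 2\bigl(\alpha(\alpha-1)\bigr)^{3/2} \,. \]
  In case~(1) we have $|a|, |a'| \le |16|$. Case~(2) occurs only in residue
  characteristic~$2$, and there $|a| = |\alpha|^2$, $|1-a| = 1$ and
  $|a-a'| \le |2\alpha|^{4/3} < |a|$.

  If $|\lambda| < |16|$, then $\lambda = \lambda(q)$ with $L = L(\lambda)$. Taking
  $0 \le \ell \le L$ in \eqref{E:x} and~\eqref{E:G}, we obtain
  \begin{equation} \label{E:tate}
    G_x(\lambda) = \begin{cases}
      2\log|x| & \text{if $|x| \ge |4|$,} \\
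      2\log|x| + d_x^2/L & \text{if $|\lambda/4| \le |x| < |4|$,} \\
      \log|\lambda| & \text{if $|x| \le |\lambda/4|$.}
    \end{cases}
  \end{equation}
  By~\eqref{E:sym}, it follows that $G_\alpha(\lambda) = 0$ for $|1-\lambda| < |16|$ and
  $G_\alpha(\lambda) = \log|\lambda|$ for $|16\lambda| > 1$. This proves the lemma when
  $L(\lambda) > 0$.

  Let now $L(\lambda) = 0$. In odd residue characteristic the Legendre model has good
  reduction, so $G_\alpha(\lambda) = 0$ as claimed. In residue characteristic~$2$, the
  points of order~$3$ are integral on a model with good reduction. Hence
  \[ G_\alpha(\lambda) = \tfrac12 \log\max\{|\lambda-a|\,|\lambda-a'|, |\Delta|^{2/3}\} \,. \]
  In case~(1) this equals $\log|\lambda|$. In case~(2), either $|\lambda-a| < |a|$ and
  $|\Delta|^{1/3} = |2\alpha|^{4/3}$, or
  $|\lambda-a| = |\lambda-a'| \ge |\lambda| \ge |\Delta|^{1/3}$. Both alternatives give
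  the stated formula.
\end{proof}

So in case~(2), $\mu_\alpha$ is the point mass at the disc
$|\lambda - a| \le |2\alpha|^{4/3}$; compare~\cite[Theorem~6]{Sto}. In case~(1) it is
the distribution of the disc $|\lambda| \le |16| e^{-t}$, where $t \ge d_\alpha$ has density
$2d_\alpha^2/t^3$ (and $t = 0$ if $d_\alpha = 0$). In both cases
$\int G_\alpha \,d\mu_\alpha = \frac43 \log|2\alpha(1-\alpha)|$, and by \eqref{E:sym}
and~\eqref{E:cusps} this formula holds for every~$\alpha$. Integrating~\eqref{E:Lambda}, we get
\begin{equation} \label{E:Dfin}
  D = \tfrac12 \int G_\beta \,d\mu_\alpha - \log|\alpha-\beta|
    = \tfrac14 (\mu_\alpha - \mu_\beta, \mu_\alpha - \mu_\beta) - \tfrac13 \log|J| \,.
\end{equation}
We write $p^* = \max\{0, p + \log|16|\}$.

\begin{proposition} \label{P:fin}
  At a finite place, $4D + 0.45 \log|J| \ge 0.014\,p^*$.
\end{proposition}

\begin{proof}
  Since $\frac12 \log|16\alpha(1-\alpha)| \le d_\alpha$, we have
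  $p^* \le d_\alpha + d_\beta$. We may assume that $d_\alpha \ge d_\beta$.

  If $d_\alpha = 0$, then $\mu$ is supported on discs whose generic parameter has good
  reduction. There $\Lambda \ge 0$, so $D \ge 0$. We also have $D \ge -\frac13\log|J|$
  by~\eqref{E:Dfin}. These two bounds imply the claim.

  If $d_\alpha > 0$, we may assume that $|\alpha| < |4|$. If $|\beta| \ge |4|$, then $D = 0$
  by \eqref{E:tate} and~\eqref{E:Dfin}, and
  \[ \log|J| = d_\alpha + \log\Bigl|\frac{\beta^2}{16(1-\beta)}\Bigr|
             \ge d_\alpha + d_\beta \,. \]
  If $|\beta| < |4|$, put $m = \log|\beta/(\alpha-\beta)| \ge 0$. The same formulas give
  $D = d_\beta^2/(3d_\alpha) + m$, while $\log|J| = d_\alpha - 2d_\beta - 3m$. With
  $r = d_\beta/d_\alpha$ we conclude that
  \[ 4D + 0.45\log|J| \ge \bigl(\tfrac43 r^2 - 0.9\,r + 0.45\bigr) d_\alpha
       \ge 0.29\,d_\alpha \ge 0.014\,p^* \,. \qedhere \]
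\end{proof}

We let $\sigma_\lambda$ be the point mass at the disc with center~$\lambda$ and radius
$r(\lambda) = |\Delta|^{1/3} e^{-L(\lambda)/3}$.

\begin{lemma} \label{L:smfin}
  We have $\int \Lambda \,d\sigma_\lambda = \Lambda(\lambda)$,
  $(\sigma_\l, \sigma_{\lambda'}) \le -\log[\lambda,\lambda']$ and
  \[ (\sigma_\lambda, \sigma_\lambda) = \tfrac13 L(\lambda) \le H(\lambda) + \tfrac23 p^* \,. \]
\end{lemma}

\begin{proof}
  As $r(\lambda) \le \min\{|\lambda|, |1-\lambda|\}$, the open disc avoids the cusps, and
  the construction is $S_3$-equivariant. Lemma~\ref{L:Gfin} shows that $G_\alpha$ is
  constant on the open disc. (In case~(2), either $|\lambda-a| < |a|$ and
  $r(\lambda) = |2\alpha|^{4/3}$, or $r(\lambda) \le |\lambda| \le |\lambda-a|$.) The same
  holds for $G_\beta$ and~$|\Delta|$. This proves everything except the last inequality.

  If $L(\lambda) = 0$, then $N \ge 0$ and so $H \ge 0$. Otherwise we may assume that
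  $L = L(\lambda) = \log|16\lambda|$. Then $N \ge -L/12$ by~\eqref{E:N}, and \eqref{E:H} gives
  $H \ge \frac13 L - \frac23 (p_\infty + \log|16|)$.
\end{proof}


\section{The energy at an infinite place} \label{S:energy}

Here and in the next section, $\C_v = \C$. Locally we write
$E_\lambda = \C/(\Z + \Z\tau)$ with coordinate $z = \xi_1 + \xi_2\tau$, where
$\xi_1$ and~$\xi_2$ are the real Betti coordinates. Thus $q = e^{\pi i\tau}$ and
$u = e^{2\pi i z}$. We set
\[ Y = \Im\tau \,, \qquad \eta = dz - \xi_2\,d\tau = d\xi_1 + \tau\,d\xi_2 \,, \qquad
   \omega = d\xi_1 \wedge d\xi_2 = \frac{i}{2Y}\,\eta \wedge \bar\eta \,. \]
By~\eqref{E:N}, $\frac{i}{\pi}\partial\bar\partial N = \omega$ away from the zero section.
So $G_\alpha$ is subharmonic outside $\{0,1,\alpha\}$, hence on~$\C$ by continuity.
In view of~\eqref{E:cusps}, it is the potential of the probability measure
$\mu_\alpha = 4P^*\omega$.

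Let $W$ be the projective line with coordinate
$w = \sqrt{(\lambda-\alpha)/(\lambda-\beta)}$. A point of~$W$ not above a cusp determines
$y(P)/y(Q)$, hence the pair $(P,Q)$ up to a common sign. Therefore
\[ \chi = N(P-Q) - N(P+Q) \]
is a well-defined odd function of~$w$. It is smooth away from the cusps because
$P \ne \pm Q$. Near a cusp, which we move to~$0$, the points $P$ and~$Q$ correspond to
nonvanishing holomorphic functions $u(q)$ and~$u'(q)$, and \eqref{E:N} gives
\begin{equation} \label{E:chi}
  \chi = \log\Bigl|\frac{\Theta(uu')}{u'\,\Theta(u/u')}\Bigr| - \frac{\ell\ell'}{L} \,.
\end{equation}
The first term is harmonic, with value $\log|(1-uu')/(u'-u)|$ at $q = 0$.

\begin{proposition} \label{P:dirichlet}
  We have $\displaystyle 2D = \frac{1}{2\pi} \int_W |\nabla\chi|^2$.
\end{proposition}

\begin{proof}
  We first show that $\int_W R^*(N\omega) = 0$ for $R = P \pm Q$. This is a local
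  counterpart of the vanishing of the height of the base curve in~\cite{DM}. The proof
  uses a standard differential equation for Eisenstein--Kronecker series;
  compare~\cite{Lev}.

  For $\gamma = m\tau + n \ne 0$ with $m, n \in \Z$, let
  $e_\gamma = e^{2\pi i(n\xi_2 - m\xi_1)}$. We consider the series
  \[ N = \frac{Y}{2\pi} \sum_\gamma \frac{e_\gamma}{|\gamma|^2} \qquad\text{and}\qquad
     K = \sum_\gamma \frac{e_\gamma}{\gamma^2\bar\gamma} \,, \]
  the first being Kronecker's limit formula. As distributions, they may be differentiated
  term by term. From $\bar\partial e_\gamma = -\pi Y^{-1}\gamma e_\gamma \bar\eta$ and
  $\bar\partial (Y/\bar\gamma) = -\gamma\,d\bar\tau/(2i\bar\gamma^2)$ we get
  \[ \bar\partial(YK) = -\frac{2\pi^2 N}{Y}\,\bar\eta + \frac{\bar K}{2i}\,d\bar\tau \,. \]
  By elliptic regularity, $K$ is smooth away from the zero section. On a complex curve
  we have $d\eta = -d\tau \wedge \bar\eta/(2iY)$, and hence
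  \[ d(YK\eta) = -4\pi^2 i\,N\omega - \Im(K\,d\tau \wedge \bar\eta) \,. \]
  The form $YK\eta$ is invariant under $z \mapsto -z$ and under change of the lattice
  basis. So $R^*\Im(YK\eta)$ is a primitive of $-4\pi^2 R^*(N\omega)$ on $W$ minus the cusps.

  Near a cusp, $z(R)$ is holomorphic in~$q$. Thus $\xi_2 = O(1/Y)$ and
  $\eta = O(1/Y)\,d\tau$. The terms of~$K$ with $m = 0$ add up to $O(|\xi_2|)$, and the
  others to $O(1/Y^2)$. The boundary terms in Stokes's formula are therefore $O(1/Y)$,
  which proves the claim.

  Put $\omega_\pm = (P \pm Q)^*\omega$. The claim implies that
  \[ \int_W \Lambda\,(\omega_- + \omega_+) = -\int_W \chi\,(\omega_- - \omega_+) \,. \]
  The left side is~$2D$, and $\omega_- - \omega_+ = \frac{i}{\pi}\partial\bar\partial\chi$.
  We integrate by parts; by~\eqref{E:chi} the cusps contribute nothing.
\end{proof}

We now test the Dirichlet integral against small loops around the cusps. Define
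\[ t = \log|2/J| \,, \qquad s_c = \tfrac13 (t + p_c) \,, \qquad
   b(x) = \frac{\arsinh(2e^{x/2})^2 + 0.02}{7 + x} \,. \]
Then $s_0 + s_1 + s_\infty = t$ and $|\alpha-\beta| = 2e^{p_\infty - s_\infty}$.
Write $\alpha = \sin^2\varphi$ and $\beta = \sin^2\varphi'$, and put
\[ g_\infty = \bigl|\log|\kappa|\bigr| \,, \qquad\text{where}\quad
   \kappa = \frac{\sin(\varphi+\varphi')}{\sin(\varphi-\varphi')}
          = \frac{\tan\varphi + \tan\varphi'}{\tan\varphi - \tan\varphi'} \,. \]
This does not depend on the choices, and $g_0$ and~$g_1$ are defined by symmetry. Since
$|\kappa - \kappa^{-1}| = |\sin 2\varphi \sin 2\varphi'|/|\alpha-\beta| = 2e^{s_\infty}$,
we have
\begin{equation} \label{E:g}
  \cosh g_c \ge e^{s_c} \,.
\end{equation}

\begin{lemma} \label{L:test}
  Let $k_0, k_1, k_\infty \ge 0$, with $k_c = 0$ unless $p_c \ge -1$ and
  $s_c \ge -\frac13$. Then
  \[ D \ge 2\sum_c k_c \bigl(g_c - b(p_c)\bigr) - \sum_c k_c^2 (4.921 + s_c)
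         - 2(k_0 k_1 g_\infty + k_0 k_\infty g_1 + k_1 k_\infty g_0) \,. \]
\end{lemma}

\begin{proof}
  Consider a cusp with $k_c \ne 0$, say $c = \infty$. We use the disc
  $\lambda = 1/\lambda(q)$, $|q| \le e^{-L}$, with $L = 7 + p_\infty \ge 6$. This
  parametrization is injective, and $|\lambda(q)| \le 0.015\,e^{-p_\infty}$
  by~\eqref{E:lambda}. The discs for different cusps are disjoint.

  Let $M = \max\{1, |\alpha|, |\beta|\}$. One of $\alpha$ and~$\beta$ satisfies
  $|x(1-x)| \le e^{p_\infty}$, so
  \[ M \le \tfrac12 + \sqrt{e^{p_\infty} + \tfrac14} + 2e^{p_\infty - s_\infty}
       \le 6.3\,e^{p_\infty} \,. \]
  Hence $M|\lambda(q)| \le 0.1$, and the disc has two disjoint lifts to~$W$.

  On $E_{\lambda(q)}$, the point corresponding to~$P$ has $x = 1/\sin^2\varphi$. Expanding
  the incomplete and complete elliptic integrals, with $a_k = 4^{-k}\binom{2k}{k}$, gives
  \[ \frac{\log u(q)}{2i}
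       = \frac{\sum_{k \ge 0} a_k \lambda(q)^k \int_0^\varphi \sin^{2k}\psi \,d\psi}
              {\sum_{k \ge 0} a_k^2 \lambda(q)^k} \,. \]
  For $k \ge 1$ the integral is $a_k\varphi - \sin\varphi\cos\varphi\,F_k(\alpha)$, where
  $F_k$ is a polynomial of degree $k-1$ with nonnegative coefficients and $F_k(1) = 1-a_k$.
  As $|\sin\varphi\cos\varphi| \le \sqrt2\,M$ and $a_k \le \frac12$, we obtain
  $|\log u(q) - 2i\varphi| \le 0.2$. The same holds for $u'$ and~$\varphi'$.

  Let $\ell_0$ and~$\ell_0'$ be the values of $\ell$ and~$\ell'$ at $q = 0$. On the circle
  $|q| = e^{-L}$, the functions $\ell - \ell_0$ and $\ell' - \ell_0'$ have mean zero and
  mean square at most $\frac12 \cdot 0.2^2 = 0.02$. Furthermore,
  \[ \sinh|\ell_0| \sinh|\ell_0'| \le |\sin 2\varphi \sin 2\varphi'| = 4e^{p_\infty} \,. \]
  Since $\log\sinh e^x$ is convex, this implies
  $|\ell_0\ell_0'| \le \arsinh(2e^{p_\infty/2})^2$. So the mean of $\ell\ell'/L$ has absolute
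  value at most $b(p_\infty)$. The harmonic term in~\eqref{E:chi} has mean $g_\infty$ on
  one lift of the circle and $-g_\infty$ on the other. Let $\nu_\infty$ be the uniform
  probability measure on the first lift minus that on the second. We have shown that
  \[ \int \chi \,d\nu_c \ge 2\bigl(g_c - b(p_c)\bigr) \,. \]

  The numbers $\langle \nu_c, \nu_{c'} \rangle = -\iint \log|w-w'| \,d\nu_c\,d\nu_{c'}$
  can be computed by the mean value property. Near~$\infty$ we have
  $\pm w = 1 + 8(\beta-\alpha)q + O(q^2)$, so
  \[ \langle \nu_\infty, \nu_\infty \rangle = 2\bigl(L - \log|4(\alpha-\beta)|\bigr)
       = 2(7 - \log 8 + s_\infty) \le 2(4.921 + s_\infty) \,. \]
  The points $\pm w_0$ and $\pm w_1$ above $0$ and~$1$ satisfy
  $w_0/w_1 = \pm\tan\varphi/\tan\varphi'$, so
  \[ |\langle \nu_0, \nu_1 \rangle|
       = 2\,\Bigl|\log\Bigl|\frac{w_0+w_1}{w_0-w_1}\Bigr|\Bigr| = 2g_\infty \,. \]
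  The other values follow by symmetry, as the pairing is M\"obius invariant on measures
  of mass zero. For $\nu = \sum k_c \nu_c$, Dirichlet's principle gives
  $\frac{1}{2\pi}\int_W |\nabla\chi|^2 \ge 2\int \chi\,d\nu - \langle\nu,\nu\rangle$.
  Now apply Proposition~\ref{P:dirichlet}.
\end{proof}

\begin{proposition} \label{P:inf}
  At an infinite place, $4D \ge 0.45 \log|2/J| + 0.014\,p - 0.12$.
\end{proposition}

\begin{proof}
  Let $s = \max_c s_c$. Then $t = 3s - p$, and the claim reads
  \begin{equation} \label{E:goal}
    4D \ge 1.35\,s - 0.436\,p - 0.12 \,.
  \end{equation}
  The function $\arsinh(2e^{x/2})$ is positive and convex, so $b$ is convex for
  $x \ge -1$. Its slope tends to~$\frac14$, and $b(-1) < 0.1783$, $b(\frac12) < 0.3756$. Hence
  $b(p) \le 0.376 + \frac14 \max\{0, p - \frac12\}$.

  For $s \ge \frac14$, we apply Lemma~\ref{L:test} with weight~$k/8$ at a cusp where
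  $p_c = p$ and weight zero at the others. For $0 \le k \le 1.7$, using~\eqref{E:g}, we get
  \begin{equation} \label{E:one}
    4D \ge \Phi_k(s) + 1.35\,s - 0.338 - 0.436 \max\{0, p - \tfrac12\} \,,
  \end{equation}
  where
  \[ \Phi_k(s) = k(\arcosh e^s - 0.376) - \tfrac{1}{16} k^2 (4.921 + s) - 1.35\,s + 0.338 \,. \]
  Each $\Phi_k$ is concave. At $s = \frac14, \frac12, 1$, the value of $\arcosh e^s$ exceeds
  $0.736$, $1.085$, $1.657$, respectively. This gives
  \[ \Phi_{0.8}(\tfrac14),\ \Phi_{0.8}(\tfrac12),\ \Phi_{1.3}(\tfrac12),\ \Phi_{1.3}(1) > 0.01
     \qquad\text{and}\qquad \Phi_{1.7}(1) > 0.09 \,. \]
  Also $\Phi_{1.7}' > 0.16$. So for every $s \ge \frac14$ we can choose $k$ with
  $\Phi_k(s) > 0$, and $\Phi_{1.7}(s) > 0.25$ when $s \ge 2$.

  Suppose that $p \ge \frac12$. Then \eqref{E:one} gives~\eqref{E:goal} for
  $s \ge \frac14$. For $s < \frac14$ the right side of~\eqref{E:goal} is negative, whereas
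  $D \ge 0$ by Proposition~\ref{P:dirichlet}.

  Suppose that $p \le \frac12$. If $s \ge 2$, then \eqref{E:one} again gives~\eqref{E:goal}.
  Otherwise $t \le 6$, and it suffices to prove that $4D \ge 0.45\,t - 0.113$. We may assume
  that $t \ge \frac14$. All $p_c$ lie in $[-1, \frac12]$, so all three cusps can be used in
  Lemma~\ref{L:test}. Convexity of~$b^2$ and $\sum p_c = 0$ imply that
  \[ \sum_c b(p_c)^2 \le 2\,b(\tfrac12)^2 + b(-1)^2 < 0.561^2 \,. \]
  Let $S = (\sum g_c^2)^{1/2}$ and $y = \sqrt{2t} \in [0.7, 3.5]$. By~\eqref{E:g},
  $g_c^2 \ge 2s_c$, so $S \ge y$. We take $k_c$ proportional to~$g_c$, use
  $6 g_0 g_1 g_\infty \le 1.155\,S^3$, and optimize the common factor. The result is
  \[ D \ge \frac{(S - 0.561)^2}{4.921 + s + 1.155\,S}
       \ge \frac{(y - 0.561)^2}{5.088 + 1.155\,y + y^2/6} \,. \]
  It remains to check that
  \[ 4(y - 0.561)^2 - (0.225\,y^2 - 0.113)(5.088 + 1.155\,y + y^2/6) > 0 \,. \]
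  With $y = 1 + \delta$, the left side is $c_0 + c_1\delta + c(\delta)\delta^2$, where
  $c_0 > 0.053$, $0 < c_1 < 0.461$ and
  $c(\delta) > 1.869 - 0.409875\,\delta - 0.0375\,\delta^2$. For $0 \le \delta \le 2.5$ we
  have $c(\delta) > 0$. For $-0.3 \le \delta \le 0$ we have
  $c(\delta) > 1.869 > c_1^2/(4c_0)$. In both cases the expression is positive.
\end{proof}


\section{Smoothing at an infinite place} \label{S:smooth}

We need an archimedean version of Lemma~\ref{L:smfin}. Write $|d\lambda|/\rho(\lambda)$ for
the metric of curvature~$-1$ on $\C \setminus \{0,1\}$. Hempel's inequality~\cite{Hem},
applied at the cusp~$1$, states that
\begin{equation} \label{E:hempel}
  \rho(x) \le |x-1| \bigl(4.38 + \bigl|\log|x-1|\bigr|\bigr) \,.
\end{equation}

Consider the translate by~$1$ of the standard fundamental domain for
$\operatorname{SL}_2(\Z)$. It shows that the $S_3$-orbit of any $\lambda \ne 0,1$ contains
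a point $\lambda_0 = \lambda(q)$ with
\[ |\lambda_0| \le 1 \le |1-\lambda_0| \,, \qquad \Re q \le 0 \,, \qquad
   L = -\log|q| \ge \pi\sqrt3/2 > 2.72 \,. \]
We put $L(\lambda) = L$ and $r = |q\lambda'(q)|/400$, where $\lambda'(q)$ denotes the
derivative. Let $\sigma_\lambda$ be the uniform probability measure on the circle of
radius~$r$ around~$\lambda_0$, transported back to~$\lambda$ by~$S_3$.

\begin{lemma} \label{L:sminf}
  We have $\int \Lambda \,d\sigma_\lambda \le \Lambda(\lambda) + 0.00225$,
  $(\sigma_\lambda, \sigma_{\lambda'}) \le -\log[\lambda,\lambda']$ and
  \[ (\sigma_\lambda, \sigma_\lambda) - 6.02 \le \tfrac13 L(\lambda)
       \le H(\lambda) + \tfrac23 p + 2.45 \,. \]
\end{lemma}

\begin{proof}
  By invariance, we may work at~$\lambda_0$ for the statements involving one parameter.
  Recall that $q\lambda'(q) = \lambda_0\vartheta^4$ with
  $\vartheta = 1 - 2q + 2q^4 - \dots$, and that $\rho(\lambda_0) = L\,|q\lambda'(q)|$. Here
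  $0.999 \le |\vartheta|^4 \le 1.65$, so $r \le 0.0042\,|\lambda_0|$. In particular our discs
  avoid the cusps. The bound for $(\sigma_\lambda, \sigma_{\lambda'})$ then follows from
  the subharmonicity of the logarithm.

  For the first inequality we bound the density of~$\mu_\alpha$ at a point~$\lambda$ with
  $|\lambda-\lambda_0| \le r$. The inverse of the universal covering map is univalent on
  the disc of radius~$|\lambda_0|$ around~$\lambda_0$. Schwarz's lemma and Koebe's
  distortion theorem therefore give
  $\rho(\lambda) \ge 0.98\,\rho(\lambda_0) \ge 2.65\,|\lambda|$.

  Let $V(x)$ be the derivative of~$x$ with respect to~$\lambda$ when the Betti coordinates
  are held fixed. Up to a period factor, $\eta$ equals $(dx - V\,d\lambda)/(2y)$. The
  period lattice of $dx/(2y)$ has covolume $\pi\rho(\lambda)/|\lambda(1-\lambda)|$. So the
  density of~$\mu_x$ at~$\lambda$ is
  \[ f(x) = \frac{|V(x)|^2\,|\lambda(1-\lambda)|}{\pi\rho(\lambda)\,|x(1-x)(x-\lambda)|} \,. \]
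  For fixed Betti coordinates that are not $2$-torsion, $x/\lambda$ is a holomorphic function
  of~$\tau$ omitting $0$ and~$1$. The Schwarz--Pick lemma yields
  \[ |V(x) - x/\lambda| \le |\lambda|\,\rho(x/\lambda)/\rho(\lambda) \,. \]
  If $|x-\lambda| \le |\lambda|/100$, then \eqref{E:hempel} gives $|V(x)| \le 1.05$, and we
  have $|x(1-x)| \ge 0.97\,|\lambda(1-\lambda)|$. For such~$x$, then,
  $f(x) \le 1.2/(\pi\rho(\lambda_0)|x-\lambda|)$.

  The remaining values of~$x$ are handled by the maximum principle. Along a curve on which
  $x$ is constant, $\eta/d\tau = -\partial_\tau x/\partial_z x - (\Im z)/Y$. For fixed~$\tau$
  this is harmonic in~$z$, except above $x = \lambda$. Hence $f$ is subharmonic on
  $\PP^1 \setminus \{\lambda\}$, and for all~$x$,
  \[ f(x) \le \frac{1.2}{\pi\rho(\lambda_0)}
        \max\Bigl\{\frac{1}{|x-\lambda|}, \frac{100}{|\lambda|}\Bigr\}
      \le \frac{1.2}{\pi\rho(\lambda_0)} \max\Bigl\{\frac{1}{|x-\lambda|}, \frac1r\Bigr\} \,. \]
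  So the disc of radius $r' \le r$ around~$\lambda_0$ has $\mu$-mass at most
  $2.4\,r'/\rho(\lambda_0)$. By Jensen's formula,
  \[ \int \Lambda \,d\sigma_{\lambda_0} - \Lambda(\lambda_0)
       \le \frac{2.4\,r}{\rho(\lambda_0)} = \frac{2.4}{400\,L} < 0.00225 \,. \]

  Next, \eqref{E:lambda} and the product formula for~$\vartheta$ give
  \[ (\sigma_{\lambda_0}, \sigma_{\lambda_0}) = \log\frac{|\Delta(\lambda_0)|^{1/3}}{r}
       = \log 400 + \frac{L}{3} - 4\sum_{k \ge 1} \log|1-q^{2k}| \le \frac{L}{3} + 6.02 \,. \]

  For the last inequality, we claim that $N \ge -L/12 - 0.14$ on~$E_{\lambda_0}$. Taking
  $0 \le \ell \le L$ in~\eqref{E:N}, we have
  \[ N + \frac{L}{12} \ge \frac{(L-\ell)^2}{4L} - \log(1+e^{-\ell}) - e^{\ell-2L} - 0.005 \,. \]
  For $\ell \le 0.7$ this is at least $L/4 - \log(2\cosh 0.35) - 0.014 > -0.1$. For
  $\ell \ge 0.7$ it is at least $(L-\ell)^2/(4L) - 2e^{-L}\cosh(L-\ell) - 0.005$. This
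  expression is concave in $(L-\ell)^2$ and exceeds $-0.14$ at $\ell = 0.7$ and at $\ell = L$.
  The claim follows. Finally, we evaluate~\eqref{E:H} in the coordinate in which the
  parameter is~$1/\lambda_0$. Since
  $(1-\lambda_0)/\lambda_0^2 = (16q)^{-2}\prod(1+q^{2k})^{-24}$, we get
  \[ H \ge -\tfrac13 L - 0.56 + \tfrac23 (L - \log 16) - 0.036 - \tfrac23 p
       \ge \tfrac13 L - \tfrac23 p - 2.45 \,. \qedhere \]
\end{proof}


\section{Application to the size of $T(\alpha,\beta)$} \label{S:main}

Let $h$ be the absolute logarithmic Weil height and $\hat h = \frac12 h \circ x + O(1)$ the
canonical height. Sums $\sum_v$ run over the places of a sufficiently large number
field~$F$, with weights $[F_v:\Q_v]/[F:\Q]$. The weights of the infinite places add up to~$1$.
We have $\hat h = \sum_v N_v$ on nonzero points, and therefore
\begin{equation} \label{E:sum}
  \sum_v \Lambda_v(\lambda) = \sum_v H_v(\lambda)
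    = 2\hat h(P_\alpha(\lambda)) + 2\hat h(P_\beta(\lambda)) \,.
\end{equation}

\begin{theorem} \label{T:main}
  For all distinct $\alpha, \beta \in \C \setminus \{0,1\}$, we have
  $\#T(\alpha,\beta) < 200$. If $\alpha$ and~$\beta$ are algebraic, then fewer than $200$
  parameters $\lambda \in \bar\Q \setminus \{0,1\}$ satisfy
  \[ \hat h(P_\alpha(\lambda)) + \hat h(P_\beta(\lambda)) \le \frac{1}{4000} \,. \]
\end{theorem}

\begin{proof}
  If $\alpha$ or~$\beta$ is transcendental, then $\#T(\alpha,\beta) \le 1$
  by~\cite[Proposition~20]{Sto}. Otherwise $T(\alpha,\beta) \subseteq \bar\Q$, so it is
  enough to prove the second statement.

  Suppose that $\lambda_1, \dots, \lambda_n$ are $n = 200$ distinct parameters satisfying
  the inequality. At each place~$v$, put
  \[ A_v = \Bigl(\frac13 + \frac{0.45}{4}\Bigr)\log|J|
            - \frac{1}{n^2}\sum_{i \ne j} \log[\lambda_i,\lambda_j]
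            + \frac2n \sum_i \Lambda(\lambda_i) + \frac{1}{n^2}\sum_i H(\lambda_i) \,. \]
  The product formula and~\eqref{E:sum} give
  \[ \sum_v A_v \le \frac{4 + 2/n}{4000} < 0.00101 \,. \]
  On the other hand, apply Lemma~\ref{L:basic} to
  $\sigma = \frac1n \sum_i \sigma_{\lambda_i}$, and note that $2/(3n) < 0.014/4$. At a finite
  place, Lemma~\ref{L:smfin} and Proposition~\ref{P:fin} give
  \[ A_v \ge D + \frac{0.45}{4}\log|J| - \frac{2p^*}{3n} \ge 0 \,. \]
  At an infinite place, Lemma~\ref{L:sminf} and Proposition~\ref{P:inf} give
  \begin{align*}
    A_v &\ge D + \frac{0.45}{4}\log|J| - \frac{2p}{3n} - \frac{8.47}{n} - 0.0045 \\
        &\ge \frac{0.45\log 2 - 0.12}{4} - 0.04685 > 0.0011 \,.
  \end{align*}
  So $\sum_v A_v > 0.0011$, a contradiction.
\end{proof}

Stoll points out in~\cite[Section~7]{Sto} that an explicit bound for the relative degree
of the elements of~$T(\alpha,\beta)$ would reduce the determination of this set to a finite
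search. We now have such a bound.

\begin{corollary} \label{C:list}
  If $\alpha$ and~$\beta$ are algebraic, then every $\lambda \in T(\alpha,\beta)$ satisfies
  \[ [\Q(\alpha,\beta,\lambda) : \Q(\alpha,\beta)] < 200 \qquad\text{and}\qquad
     h(\lambda) \le 3h(\alpha) + 3h(\beta) + 7 \,. \]
\end{corollary}

\begin{proof}
  The degree bound holds because $T(\alpha,\beta)$ is stable under conjugation
  over~$\Q(\alpha,\beta)$. At a finite place,
  $\bigl|\log|\lambda|\bigr| \le L(\lambda) - \log|16|$. By~\eqref{E:lambda}, this is also
  true at an infinite place if we add~$0.6$ on the right. Lemmas \ref{L:smfin}
  and~\ref{L:sminf} and~\eqref{E:sum} now give
  \[ 2h(\lambda) \le \sum_v L_v(\lambda) + 0.6 \le 2\sum_v p + 7.95 \,. \]
  Finally, $\sum_v p \le \frac32 h(\alpha\beta) + \frac32 h((1-\alpha)(1-\beta))
  \le 3(h(\alpha) + h(\beta) + \log 2)$.
\end{proof}


\section{The case of large height} \label{S:large}

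For pairs of large height the bound drops to~$1$, but our proof gives no explicit
threshold. It is a short deduction from two deep results. Let $\mathcal{A} \to S$ be an
abelian scheme of relative dimension $g \ge 1$ over a smooth irreducible quasi-projective
variety over~$\bar\Q$. Let $X \subseteq \mathcal{A}$ be an irreducible subvariety
dominating~$S$. Its \emph{Betti rank} is the generic real rank of the Betti coordinates
on~$X$.
\begin{enumerate}
  \item[(a)] If the union of the multiples of~$X$ is Zariski dense in~$\mathcal{A}$ and the
        torsion points are Zariski dense in~$X$, then the Betti rank
        is~$2g$ \cite[Theorem~1.3]{GH}.
  \item[(b)] If the Betti rank is $2\dim X$, then the torsion points in some dense open subset
        of~$X$ lie above points of bounded height in~$S$ \cite[Theorems 1.6 and~B.1]{DGH}.
\end{enumerate}

\begin{theorem} \label{T:large}
  There is a constant~$B$ such that $\#T(\alpha,\beta) \le 1$ for all distinct
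  $\alpha, \beta \in \bar\Q \setminus \{0,1\}$ with $h(\alpha) + h(\beta) > B$.
\end{theorem}

\begin{proof}
  Let $\Sigma$ be the set of complex tuples $(\alpha,\beta,\lambda_1,\lambda_2)$, where
  $\lambda_1$ and~$\lambda_2$ are distinct elements of~$T(\alpha,\beta)$. By
  \cite[Proposition~20]{Sto}, it consists of algebraic points and so is countable.

  Suppose that $h(\alpha) + h(\beta)$ is unbounded on~$\Sigma$. Choose a minimal closed
  subvariety~$Z$ of affine $4$-space over~$\bar\Q$ such that it is unbounded on
  $\Sigma \cap Z$. Then $Z$ is irreducible of positive dimension, and $\Sigma \cap Z$ is
  dense in it. Over a finite cover~$S$ of a dense open subset of~$Z$, the four points
  $P_\alpha(\lambda_i)$, $P_\beta(\lambda_i)$ form a section of
  $E_{\lambda_1}^2 \times E_{\lambda_2}^2$. This section is not torsion, because $\Sigma$ is
  countable. After shrinking~$S$, a nonzero multiple of it generates an abelian subscheme,
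  of relative dimension $g \ge 1$ say.

  By~(a), its Betti map is a submersion on some nonempty open set. The fibers above
  rational points consist of torsion points, so they are countable. Hence $\dim S = g$.
  By~(b), the height is bounded on the part of~$\Sigma$ in a dense open subset of~$Z$.
  This contradicts the minimality of~$Z$.
\end{proof}

This proves Conjecture~27 of~\cite{Sto}, and with Northcott's theorem also Conjecture~26.
The exact maximum of $\#T(\alpha,\beta)$ remains open. By Theorem~\ref{T:main} and
Stoll's example, it lies between $5$ and~$199$.


\end{document}
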